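\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[Tight bounds for certifying geometric graph classes]{Tight bounds for the local certification of geometric graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In local certification, a prover gives a certificate to each vertex of a graph, and the vertices, each looking only at its neighborhood, must collectively decide whether the graph belongs to a given class. Defrain, Esperet, Lagoutte, Morin and Raymond proved that for $n$-vertex unit-disk graphs, the optimal size of the certificates is $O(n\log n)$, and $\Omega(n^{1-\delta})$ for every $\delta>0$.

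We show that it is $\Theta(n\log n)$. The same bound holds for unit-distance graphs, and for both classes in every dimension $d\ge 2$. If the vertices can see at distance $r$, it becomes $\Theta(\frac{n\log n}{r})$. In contrast, we show that the optimal size for unit-square graphs is $\Theta(n)$. Our main tool is a rigidity theorem: every connected $n$-vertex unit-distance graph can be simulated with precision $\eps$ by a unit-disk graph on $O(n+\log\log\frac1\eps)$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the nodes of a network, modelled as a connected $n$-vertex graph $G$, want to be sure that $G$ belongs to a class $\cC$. In a \emph{proof labeling scheme}, introduced by Korman, Kutten and Peleg~\cite{KKP}, each node receives a certificate from an untrusted prover, reads the certificates of its neighbors, and accepts or rejects. Some choice of certificates must make all nodes accept if and only if $G\in\cC$. The number of bits per certificate needed for this task is the \emph{local complexity} of $\cC$ (see~\cite{Feu} for a survey). It is always $O(n^2)$, and G\"o\"os and Suomela~\cite{GS} showed that this is attained by the graphs with a non-trivial automorphism.

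Many well-structured classes lie at the other end of the spectrum. Certificates of $O(\log n)$ bits are enough for planar graphs~\cite{planar}, for graphs embeddable on a fixed surface (see~\cite{EL}), and for several classes of intersection graphs, such as interval and permutation graphs~\cite{JMRR}. On the other hand, polynomial lower bounds are known for the diameter~\cite{CPP} and for some classes defined by forbidden subgraphs~\cite{BCFPZ}.

Closest to our work, Defrain, Esperet, Lagoutte, Morin and Raymond~\cite{DELMR} discovered that geometric classes can be hard to certify. They proved that penny graphs, 1-planar graphs and subgraphs of the square grid have local complexity $\Theta(n)$. Their main result is a lower bound of $\Omega(n^{1-\delta})$, for every $\delta>0$, for unit-disk graphs. For this class, as well as for unit-distance graphs and unit-square graphs, their lower bound does not meet their upper bound of $O(n\log n)$. To our knowledge, none of these bounds has been improved since.

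\subsection*{Results}

We close the three gaps.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
class & bounds of~\cite{DELMR} & this paper\\ \hline
unit-disk graphs & $\Omega(n^{1-\delta})$, $O(n\log n)$ & $\Theta(n\log n)$ (Theorem~\ref{thm:main})\\
unit-distance graphs & $\Omega(n)$, $O(n\log n)$ & $\Theta(n\log n)$ (Theorem~\ref{thm:dist})\\
unit-square graphs & $\Omega(n)$, $O(n\log n)$ & $\Theta(n)$ (Theorem~\ref{thm:square})
\end{tabular}
\end{center}

Our main result is the first line. It says that, up to a constant factor, the best way to certify a unit-disk graph is to describe the whole graph to every vertex. The first two lines hold in every fixed dimension $d\ge2$. We also obtain the exact trade-off with the verification radius: if the vertices see at distance $r$, where $r$ is at most a small constant times $n$, then both classes have complexity $\Theta(\frac{n\log n}{r})$.

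The authors of~\cite{DELMR} also studied how many vertices a unit-disk graph needs in order to force the distance between two of its vertices. They forced a distance of $k$, up to an error of 1, with $O(k^{1+\delta})$ vertices. We show that the optimal number of vertices for an error of $\eps$ is $\Theta(k+\log\log\frac1\eps)$ (Corollary~\ref{cor:force}).

Finally, it was asked in~\cite{DELMR} whether a hereditary or monotone class can have local complexity $\Omega(n^c)$ with $c>1$. We observe that an ad hoc monotone class reaches $\Theta(n^2)$ (Proposition~\ref{pro:mono}).

\subsection*{Techniques}

As in~\cite{GS,CPP,DELMR}, our lower bounds cut two positive instances along a small separator and paste the halves into a negative instance. In the geometric constructions of~\cite{DELMR}, the two halves face each other along two long paths, and each position on these paths carries one bit. We keep the halves far apart instead, and let them communicate through a single real number, namely the distance between two vertices of the separator. Each half is a machine with $O(n)$ vertices which confines this distance to a tiny set, and we build $2^{\Omega(n\log n)}$ machines for which these sets are disjoint.

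For unit-distance graphs, the machines are linkages that compute sums of square roots. The main difficulty is to run them inside unit-disk graphs, where all constraints are inequalities, with a doubly exponentially small error and only a constant number of new vertices per joint. We first obtain a small constant error from a pigeonhole argument. We then show that a bounded number of new vertices can square the error at one joint, or pass a small error on to a neighboring joint.

Several ingredients come from earlier work. We rely on Tyszka's finite version~\cite{Tys} of the Beckman--Quarles theorem~\cite{BQ}. Bracing a parallelogram with a middle bar is a classical device in the theory of linkages (see~\cite{KM}). Replacing the points of a configuration by clusters of rapidly decreasing size is in the spirit of Shor~\cite{Shor}. McDiarmid and M\"uller~\cite{MM13} used bisectors of pairs of vertices, together with repeated squaring, to construct unit-disk graphs that require doubly exponential precision.

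\subsection*{Outline}

Section~\ref{sec:prel} contains the definitions and the results that we quote. The upper bounds are proved in Section~\ref{sec:ub}. In Section~\ref{sec:dex} we define \emph{distance-expressing} classes and show that they need large certificates. We apply this to unit-distance graphs in Section~\ref{sec:dist} and to unit-disk graphs in Section~\ref{sec:disk}. Some open problems are collected in Section~\ref{sec:ccl}.

\section{Preliminaries}\label{sec:prel}

Logarithms are in base 2, and $[k]=\{1,\dots,k\}$. We fix a dimension $d\ge2$. All constants, including those hidden in asymptotic notation, may depend on $d$, and on nothing else unless we say so. We write $\nm{\cdot}$ for the Euclidean norm, $B(p,\rho)$ for the closed ball with center $p$ and radius $\rho$, and $e_1,\dots,e_d$ for the standard basis of $\R^d$.

\subsection{Local certification}

The input is a connected $n$-vertex graph whose vertices have distinct identifiers in $[\mathrm{poly}(n)]$. A \emph{proof} assigns a binary word, called a \emph{certificate}, to each vertex. A \emph{verifier of radius $r$} accepts or rejects at each vertex $v$ as a function of the \emph{view} of $v$. This is the subgraph induced by the vertices at distance at most $r$ from $v$, rooted at $v$, with its identifiers and certificates. A \emph{scheme} for a class $\cC$ is a verifier such that a graph has a proof accepted at all vertices if and only if it lies in $\cC$, together with a choice of such a proof for each input in $\cC$. Its \emph{complexity} is the largest size of a certificate used on graphs with at most $n$ vertices. The \emph{$r$-local complexity} of $\cC$ is the smallest complexity of a scheme of radius $r$.

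The \emph{local complexity} of~\cite{DELMR} is the case $r=1$, with the restriction that a vertex only sees its own identifier and the certificates in its closed neighborhood. Our upper bounds for $r=1$ respect this restriction, and our lower bounds do not need it. We use the standard fact that a rooted spanning tree, as well as the value of $n$, can be certified with $O(\log n)$ bits~\cite{KKP,GS}.

\subsection{Geometric graph classes}

Let $P\subset\R^d$ be finite. In the \emph{unit-ball graph} of $P$, two distinct points $p,q\in P$ are adjacent when $\nm{p-q}\le1$. For $d=2$ these graphs are the \emph{unit-disk graphs}. In the \emph{unit-distance graph} of $P$, they are adjacent when $\nm{p-q}=1$. In the \emph{unit-square graph} of $P\subset\R^2$, they are adjacent when $\nm{p-q}_\infty\le1$. For each of these classes, an \emph{embedding} of a graph is a map from its vertex set to the ambient space such that two distinct vertices are adjacent exactly when their images satisfy the corresponding condition.

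A unit-ball or unit-distance graph on $[n]$ is determined by the signs of $\binom n2$ quadratic polynomials in $dn$ variables. Warren's bound on the number of sign patterns~\cite{War} thus gives the following (see also~\cite{MM14,AK}).

\begin{theorem}\label{thm:count}
There are $2^{O(n\log n)}$ unit-ball graphs and unit-distance graphs in $\R^d$ with vertex set $[n]$.
\end{theorem}

\subsection{Rigid point sets}

A \emph{unit pair} is a pair of points at distance exactly~1. A finite set $H\subset\R^d$ is \emph{linked} if its unit-distance graph is connected. For $\eps\ge0$, an \emph{$\eps$-copy} of $H$ is a map $f\colon H\to\R^d$ such that
\[
1-\eps\le\nm{f(p)-f(q)}\le1+\eps\qquad\text{for every unit pair $p,q\in H$.}
\]
We do not require $f$ to be injective. Since $d\ge2$, every vector of norm at most 2 is a sum of two unit vectors. Hence every vector $x$ is a sum of $O(\nm x+1)$ unit vectors, and every finite set is contained in a linked set.

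\begin{theorem}[Tyszka~\cite{Tys}]\label{thm:tys}
If $x,y\in\R^d$ and $\nm{x-y}$ is algebraic, then there is a finite set containing $x$ and $y$ such that each of its $0$-copies $f$ satisfies $\nm{f(x)-f(y)}=\nm{x-y}$.
\end{theorem}

We combine this with the \L ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR}: if $u$ and $v$ are continuous semialgebraic functions on a compact semialgebraic set, and $v$ vanishes wherever $u$ does, then $|v|\le C|u|^c$ for some $C,c>0$.

\begin{lemma}\label{lem:rigid}
For every finite non-empty set $X\subset\Q^d$, there are a linked set $\hat X\supseteq X$ and numbers $C>0$ and $c\in(0,1]$, depending on $X$, with the following property. For every $\eps\in[0,1]$ and every $\eps$-copy $f$ of $\hat X$, there is an isometry $g$ of $\R^d$ such that $\nm{g(f(x))-x}\le C\eps^c$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\hat X$ be a linked set containing $X$ and the sets given by Theorem~\ref{thm:tys} for all pairs of points of $X$. Fix $x_0\in X$. As $\hat X$ is linked, its $1$-copies $f$ with $f(x_0)=0$ form a compact semialgebraic set. On this set, let $u(f)$ be the least $\eps$ such that $f$ is an $\eps$-copy, and let $v(f)=\min_g\max_{x\in X}\nm{g(f(x))-x}$, where $g$ ranges over the isometries. Both functions are continuous and semialgebraic. If $u(f)=0$, then $f$ preserves all distances in $X$, so $v(f)=0$. The result follows from the \L ojasiewicz inequality.
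\end{proof}

\section{Upper bounds}\label{sec:ub}

\subsection{Small classes}

Let $\cC_n$ be the set of connected unlabelled $n$-vertex graphs of a class $\cC$. The case $r=1$ of the next result is proved in~\cite{DELMR}. The idea of sharing a common certificate among nearby vertices, in particular by means of an erasure code, comes from~\cite{FFHPP,FOS}.

\begin{proposition}\label{pro:ub}
For every $r\ge1$, every class $\cC$ has a scheme of radius $r$ that uses certificates of size $O(\frac1r\log|\cC_n|+\log n)$ on $n$-vertex graphs.
\end{proposition}

\begin{proof}
We certify the value of $n$. If $n\le r$, each vertex sees the whole graph, so assume that $n>r$. Let $\mathbb F$ be the smallest field of characteristic 2 with $|\mathbb F|\ge n$ and $|\mathbb F|^r\ge|\cC_n|$. Fix a representative of each graph of $\cC_n$ with vertices in $\mathbb F$, and encode these representatives by distinct polynomials over $\mathbb F$ of degree less than $r$. Let $\pi$ be an isomorphism from $G$ to its representative, encoded by $q$. The vertex $v$ receives the pair $(\pi(v),q(\pi(v)))$.

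Each vertex $v$ checks that the pairs in its view have distinct first coordinates, and that they are interpolated by a polynomial encoding some graph $G'$. It also checks that $\pi(v)\in V(G')$ and that $\pi$ maps its neighborhood bijectively onto that of $\pi(v)$ in $G'$.

Assume that all vertices accept. The views of two adjacent vertices $u$ and $v$ both contain the vertices at distance at most $r-1$ from $u$, and there are at least $r$ of these. So all vertices decode the same graph $G'$. As $G'$ is connected, $\pi$ is surjective. As both graphs have $n$ vertices, $\pi$ is an isomorphism.
\end{proof}

With Theorem~\ref{thm:count}, we obtain the following.

\begin{corollary}\label{cor:ub}
For $1\le r\le n$, unit-ball graphs and unit-distance graphs in $\R^d$ have $r$-local complexity $O(\frac{n\log n}r)$.
\end{corollary}

\subsection{Unit-square graphs}

For unit-square graphs we do not describe the whole graph to every vertex. We cut the plane into cells, each of which induces a clique. Everyone learns how the $x$-coordinates interleave and how the $y$-coordinates interleave. The matching between the $x$-order and the $y$-order of a cell, which is the expensive part, stays inside that cell.

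\begin{theorem}\label{thm:square}
The local complexity of unit-square graphs is $\Theta(n)$.
\end{theorem}

\begin{proof}
The lower bound is proved in~\cite{DELMR}. In this proof, two points are \emph{close} if their $\ell_\infty$-distance is at most 1. A \emph{cell} is a set $[s,s+1)\times[t,t+1)$ with $s,t\in\mathbb Z$, and two distinct cells \emph{touch} if their closures intersect. Points in the same cell are close, and close points lie in equal or touching cells.

Consider an embedding of a connected $n$-vertex unit-square graph $G$. After shrinking and perturbing it slightly, we can assume that the $x$-coordinates are distinct, that the $y$-coordinates are distinct, and (by translation) that the cell $[0,1)^2$ is occupied. If an occupied cell $c$ contains $n_c$ vertices, we denote their sorted coordinates by $x_{c,1}<\dots<x_{c,n_c}$ and $y_{c,1}<\dots<y_{c,n_c}$. The \emph{sketch} of the embedding consists of the occupied cells, the numbers $n_c$, and the following sets for all touching occupied cells $c,c'$:
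\begin{align*}
I_{cc'}&=\{(i,i'): |x_{c,i}-x_{c',i'}|\le1\},\\
J_{cc'}&=\{(j,j'): |y_{c,j}-y_{c',j'}|\le1\},\\
Z_{cc'}&=\{(i,j): (x_{c,i},y_{c,j})\text{ is close to no vertex in }c'\}.
\end{align*}

We claim that there are $2^{O(n)}$ sketches. The occupied cells are connected under touching, so they can be traversed by a walk of at most $2n$ steps from $[0,1)^2$. This leaves $2^{O(n)}$ choices for the cells, and at most $2^n$ for the numbers $n_c$. If $c$ and $c'$ lie in the same column, then all horizontal distances between them are less than 1. Otherwise, these distances are monotone in each index. The same holds for rows. Hence each of $I_{cc'},J_{cc'},Z_{cc'}$ is a subset of a product $[a]\times[b]$, with $a,b\in\{n_c,n_{c'}\}$, that is closed downwards after possibly reversing $[a]$ or $[b]$. There are at most $4\binom{a+b}a\le2^{a+b+2}$ such subsets. Since a cell touches eight others, the claim follows.

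For each sketch, fix once and for all one embedding having this sketch, and let $x^*_{c,i}$ and $y^*_{c,j}$ be its sorted coordinates. Replacing each $x_{c,i}$ by $x^*_{c,i}$ and each $y_{c,j}$ by $y^*_{c,j}$ does not change which points of the form $(x_{c,i},y_{c,j})$ are close, because this is determined by the cells and the sets $I_{cc'}$ and $J_{cc'}$.

A vertex $v$ located at $(x_{c,i},y_{c,j})$ receives $n$, the sketch, the triple $(c,i,j)$, and its number $\deg_{c'}(v)$ of neighbors in each occupied cell $c'$ touching $c$. We call $(c,i)$ the \emph{slot} of $v$, and we set $\pi(v)=(x^*_{c,i},y^*_{c,j})$. We also certify a rooted spanning tree, and give to $v$ the set of slots used in its subtree, as a vector of $n$ bits. The certificates have size $O(n)$. A vertex $v$ with triple $(c,i,j)$ checks the tree, and then the following.
\begin{enumerate}[(1)]
\item Its neighbors have the same sketch. Its set of slots is the disjoint union of $\{(c,i)\}$ and the sets of its children. If $v$ is the root, this set contains all $n$ slots.
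\item For each neighbor $u$, the points $\pi(u)$ and $\pi(v)$ are close. Moreover, $v$ has $n_c-1$ neighbors in $c$, and the numbers $\deg_{c'}(v)$ are correct.
\item For each occupied cell $c'$ touching $c$: if $\deg_{c'}(v)=0$ then $(i,j)\in Z_{cc'}$; and $\pi(v)$ is not close to $(x^*_{c',i'},y^*_{c',j'})$ for any $(i',j')\in Z_{c'c}$.
\item For each neighbor $u$ outside $c$, the number $\deg_c(u)$ is equal to the number of vertices $w\in N[v]$ in $c$ such that $\pi(w)$ is close to $\pi(u)$.
\end{enumerate}
All checks succeed for the certificates described above.

Conversely, assume that all vertices accept. By (1), each slot is used exactly once, so $\pi$ is injective. By (2), each cell induces a clique, and adjacent vertices have close images. Consider now two vertices $u$ and $w$, in distinct cells $c'$ and $c$ respectively, with close images. Let $(c',i',j')$ be the triple of $u$. By (3) at $w$, we have $(i',j')\notin Z_{c'c}$. By (3) and (2) at $u$, it follows that $u$ has a neighbor $v$ in $c$. As $N[v]$ contains all vertices in $c$, check (4) at $v$ and check (2) at $u$ show that the neighbors of $u$ in $c$ are exactly the vertices in $c$ whose image is close to $\pi(u)$. In particular, $u$ is adjacent to $w$. So $G$ is the unit-square graph of $\pi(V(G))$.
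\end{proof}

\section{Distance-expressing graph classes}\label{sec:dex}

In this section, $\cC$ is the class of unit-ball graphs or of unit-distance graphs in $\R^d$, and $G(P)$ is the graph of $\cC$ defined by a point set $P$. A \emph{gauge} is a triple $(P,a,b)$, where $G(P)$ is connected and $a,b$ are distinct points of $P$. Its \emph{range} is the set of values $\nm{f(a)-f(b)}$, over all embeddings $f$ of $G(P)$.

We say that $\cC$ is \emph{distance-expressing} if there is a constant $\alpha\ge1$ such that for all integers $r\ge1$ and $m\ge\alpha r$, there are at least $m^{m/2}$ gauges with pairwise disjoint ranges, where each of these gauges $(P,a,b)$ has a set $S_0$, with $\{a,b\}\subseteq S_0\subseteq P$, such that:
\begin{enumerate}[(i)]
\item $|P|\le\alpha m$ and $|S_0|\le\alpha r$; and
\item $P\setminus S_0\subseteq B(0,\rho)$ for some $\rho<\frac12\nm{a+b}-r$.
\end{enumerate}
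In words, most of the gauge lies far from $a$ and $b$. This notion plays the role of the disjointness-expressing classes of~\cite{DELMR}.

\begin{theorem}\label{thm:dex}
If $\cC$ is distance-expressing, then there is a constant $\beta>0$ such that for $1\le r\le\beta n$, the $r$-local complexity of $\cC$ is $\Omega(\frac{n\log n}r)$.
\end{theorem}

\begin{proof}
Consider a scheme of radius $r$ with certificates of at most $p$ bits on graphs with at most $n$ vertices. Let $m=\lfloor n/2\alpha\rfloor$. If $\beta$ is small enough then $m\ge\alpha r$, and we consider the gauges given by the definition.

For such a gauge $(P,a,b)$, let $x\mapsto x^*=a+b-x$ be the point reflection exchanging $a$ and $b$. Set $S=S_0\cup S_0^*$, $L=P\setminus S$ and $R=L^*$. We have $L\subseteq B(0,\rho)$ and $R\subseteq B(a+b,\rho)$, so by (ii) these sets are at Euclidean distance more than $2r$. The graph $G=G(P\cup P^*)$ is connected, lies in $\cC$, and has at most $n$ vertices. Its vertex set is partitioned into $L$, $S$ and $R$. Since edges have length at most 1, the distance between $L$ and $R$ in $G$ is more than $2r$.

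We give identifier 1 to $a$, identifier 2 to $b$, and the next identifiers to the rest of $S$, then to $L$, and then to $R$. From now on we identify vertices with their identifiers. The \emph{type} of the gauge consists of
\begin{itemize}
\item the numbers $|S|$ and $|L|$, and the labelled graph $G[S]$;
\item the four sets $S\cap P$, $S\cap P^*$, $S\cap N(L)$ and $S\cap N(R)$; and
\item the certificates that the scheme assigns to the vertices of $S$ in $G$.
\end{itemize}

Suppose that two distinct gauges $(P,a,b)$ and $(P',a',b')$ have the same type, and let $G$ and $G'$ be their graphs. They have the same vertex set, with the same partition $L,S,R$. Let $G''$ be the union of $G[L\cup S]$ and $G'[S\cup R]$, with the certificates of $G$ on $L\cup S$ and those of $G'$ on $S\cup R$.

A shortest path from $L$ to $R$ has all its inner vertices in $S$, so its length is determined by the type. It is therefore more than $2r$ in $G''$ as well. Hence the view of any vertex $v$ in $G''$ misses $R$ or $L$. If it misses $R$, then no vertex at distance less than $r$ from $v$ lies in $S\cap N(R)$, so $v$ has the same view in $G''$ as in $G$. Similarly, if it misses $L$, then $v$ has the same view as in $G'$. So all vertices of $G''$ accept.

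The graph $G''$ is covered by an induced copy of $G(P)$ and an induced copy of $G((P')^*)$, and in both copies the two marked points are the vertices 1 and 2. In particular $G''$ is connected, so it lies in $\cC$ and has an embedding $f$. Then $\nm{f(1)-f(2)}$ belongs to the ranges of both gauges, a contradiction.

So the types are distinct. As $|S|\le2\alpha r$, Theorem~\ref{thm:count} gives
\[
\tfrac12m\log m\le O(\log n+r\log(2r)+rp).
\]
For $1\le r\le\beta n$ and $\beta\le\frac12$, we have $\log n+r\log(2r)\le2\beta n\log n$. Taking $\beta$ small enough, we conclude that $rp=\Omega(n\log n)$.
\end{proof}

\section{Unit-distance graphs}\label{sec:dist}

We now construct the machines. We analyze their $\eps$-copies, and not only their embeddings, so that they can be reused in Section~\ref{sec:disk}.

\subsection{Adders}

Let $\hat X_0$ and $c$ be given by Lemma~\ref{lem:rigid} for the set $X_0=\{-e_1,0,e_1,\dots,e_d\}$. Throughout this section, $\eps\in[0,1]$ and $\theta=\eps^{c/2}$. Note that $\eps\le\theta^2\le\theta$.

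If $\nm{p-q}=2$, a \emph{bar on $p,q$} is the image of $\hat X_0$ under an isometry that maps $-e_1$ to $p$ and $e_1$ to $q$. It is a linked set of constant size, and each of its $\eps$-copies $f$ satisfies
\begin{equation}\label{eq:bar}
\nm{f(p)-f(q)}=2+O(\theta^2)\quad\text{and}\quad f\big(\tfrac{p+q}2\big)=\tfrac{f(p)+f(q)}2+O(\theta^2).
\end{equation}

\begin{lemma}\label{lem:add}
Let $x,y\in\R^d$ and $\mu=(\nm x+1)(\nm y+1)$. There is a linked set $\Sigma(x,y)$ of size $O(\mu)$, containing $0$, $x$, $y$ and $x+y$, such that each of its $\eps$-copies $f$ satisfies
\[
\nm{f(x+y)-f(x)-f(y)+f(0)}=O(\mu\theta).
\]
\end{lemma}

\begin{proof}
First consider a rhombus $p,p+u,p+u+v,p+v$ with $\nm u=\nm v=2$, which may be degenerate. We \emph{brace} it by placing bars on its four sides and on the pair $p+\frac v2$, $p+u+\frac v2$. For an $\eps$-copy $f$ of the union of these bars, let
\[
\bar u=f(p+u)-f(p)\quad\text{and}\quad\bar u'=f(p+u+v)-f(p+v).
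\]
By \eqref{eq:bar}, we have $f(p+u+\frac v2)-f(p+\frac v2)=\frac12(\bar u+\bar u')+O(\theta^2)$. Hence $\bar u$, $\bar u'$ and $\frac12(\bar u+\bar u')$ all have norm $2+O(\theta^2)$. It follows that
\[
\nm{\bar u-\bar u'}^2=2\nm{\bar u}^2+2\nm{\bar u'}^2-\nm{\bar u+\bar u'}^2=O(\theta^2).
\]

Now write $x=u_1+\dots+u_k$ and $y=v_1+\dots+v_l$, where all $u_i$ and $v_j$ have norm 2, $k,l\ge1$, and $kl=O(\mu)$. The points $u_1+\dots+u_i+v_1+\dots+v_j$, for $0\le i\le k$ and $0\le j\le l$, form a grid of $kl$ rhombi. We obtain $\Sigma(x,y)$ by bracing all of them. The sum of the vectors $\bar u'-\bar u$ over these rhombi telescopes to $f(x+y)-f(x)-f(y)+f(0)$.
\end{proof}

\subsection{Sums of square roots}

Let $m$ be a large integer, let $M=m^2$, and let $\mathcal L$ be the set of primes between $5M/4$ and $7M/4$. For $\ell\in\mathcal L$, set
\[
x_\ell=\frac{\ell-M}M\qquad\text{and}\qquad y_\ell=\sqrt{1-x_\ell^2}=\frac{\sqrt{\ell(2M-\ell)}}M.
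\]
We have $\frac14\le x_\ell\le\frac34$ and $\frac12<y_\ell<1$. Let $\mathcal A$ be the family of $m$-element subsets of $\mathcal L$. By the prime number theorem, $|\mathcal L|=\Theta(m^2/\log m)$, so for large $m$,
\begin{equation}\label{eq:many}
|\mathcal A|\ge(|\mathcal L|/m)^m\ge m^{m/2}.
\end{equation}
For $A\in\mathcal A$, let $D_A$ be the set of all sums $\sum_{\ell\in A}\pm y_\ell$, with arbitrary signs.

\begin{lemma}\label{lem:sep}
If $A,A'\in\mathcal A$ are distinct, then $D_A$ and $D_{A'}$ are at distance at least $2^{-2^{3m}}$.
\end{lemma}

\begin{proof}
The difference between an element of $D_A$ and an element of $D_{A'}$ can be written as $\xi/M$, where
\[
\xi=\sum_{\ell\in A\cup A'}k_\ell\sqrt{\ell(2M-\ell)},
\]
the $k_\ell$ are integers with $\sum|k_\ell|\le2m$, and $k_\ell=\pm1$ for $\ell\in A\setminus A'$. As $2M-\ell<M<\ell$, the prime $\ell$ divides $\ell(2M-\ell)$ exactly once and is its only prime factor larger than $M$. So these integers have distinct squarefree parts. The square roots of distinct squarefree positive integers are linearly independent over $\Q$~\cite{Bes}, and thus $\xi\ne0$.

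Now $\xi$ is an algebraic integer of degree at most $2^{2m}$, and its conjugates have absolute value at most $2mM=2m^3$. Their product is a non-zero integer. Hence $|\xi|/M\ge(2m^3)^{-2^{2m}}\ge2^{-2^{3m}}$.
\end{proof}

A machine with $O(m)$ points can compute any of these sums, because two rulers with $m$ marks each give access to all multiples of $1/M$ in $[0,1]$. Set $\eps_m=2^{-2^{4m}}$.

\begin{lemma}\label{lem:machine}
There is a constant $\rho_0$ such that for all sufficiently large $m$ and all $\lambda\in[1,m]$, there are at least $m^{m/2}$ triples $(H,a,b)$, where $H=H'\cup H''$ is a linked set, with the following properties.
\begin{enumerate}[(a)]
\item $0\in H'\subseteq B(0,\rho_0)$ and $|H'|=O(m)$.
\item $a$ and $b$ are distinct points of $H''\setminus\{0\}$, $\frac12\nm{a+b}\ge\lambda$, and $|H''|=O(\lambda)$.
\item The sets $\{\nm{f(a)-f(b)}: f\text{ is an $\eps_m$-copy of }H\}$ of the different triples are pairwise disjoint.
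\end{enumerate}
\end{lemma}

\begin{proof}
We construct one triple for each $A\in\mathcal A$, which is enough by \eqref{eq:many}. Write $A=\{\ell_1,\dots,\ell_m\}$ with $y_{\ell_1}<\dots<y_{\ell_m}$. Set $w_t=y_{\ell_t}e_d$, $s_0=0$ and $s_t=w_t-s_{t-1}$ for $t\in[m]$. By induction, $s_t$ is a multiple of $e_d$ with coefficient in $(0,y_{\ell_t}]$. Let $H'$ be the union of $\hat X_0$ and the following sets, where $e$ ranges over $e_1,\dots,e_{d-1}$:
\begin{enumerate}[(1)]
\item $\Sigma(\frac1Me,\frac jMe)$ and $\Sigma(\frac1me,\frac jme)$, for $1\le j<m$;
\item $\Sigma(\frac iMe,\frac jme)$ and $\Sigma(x_\ell e,-x_\ell e)$, for each $\ell\in A$, where $0\le i,j<m$ are the integers such that $x_\ell=\frac iM+\frac jm$;
\item $\Sigma(s_{t-1},s_t)$, for $t\in[m]$.
\end{enumerate}
These are $O(m)$ linked sets of bounded size, and each of them contains 0. This gives (a). Let $a=\lambda e_1$, $b=a+s_m$ and $H''=\Sigma(a,s_m)$. Then (b) holds and $H$ is linked.

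Let $f$ be an $\eps$-copy of $H$ with $\eps=\eps_m$. As $m$ is large, $m\theta\le1$. Since $\hat X_0\subseteq H$, we can compose $f$ with an isometry so that $f(0)=0$ and $f(e)=e+O(\theta)$ for $e\in\{e_1,\dots,e_{d-1}\}$. By (1) and Lemma~\ref{lem:add}, for $0\le j\le m$ we have
\[
f(\tfrac jme)=jf(\tfrac1me)+O(m\theta)\quad\text{and}\quad f(\tfrac jMe)=jf(\tfrac1Me)+O(m\theta).
\]
Taking $j=m$ in the first equation gives $f(\frac1me)=\frac1me+O(\theta)$. Taking $j=m$ in the second then gives $f(\frac1Me)=\frac1Me+O(\theta)$. So $f$ moves each of the points $\frac jme$ and $\frac jMe$ by $O(m\theta)$. By (2), the same holds for the points $\pm x_\ell e$ with $\ell\in A$.

Fix $t\in[m]$, and write $x=x_{\ell_t}$, $y=y_{\ell_t}$ and $f(w_t)=W=(W_1,\dots,W_d)$. For $k<d$, the point $w_t$ forms a unit pair with both $xe_k$ and $-xe_k$. Hence
\[
\nm W^2\pm2xW_k+x^2=1+O(m\theta)
\]
for both signs. Subtracting the two equations and using $x\ge\frac14$, we get $W_k=O(m\theta)$ for all $k<d$. Adding them, we get $W_d^2=y^2+O(m\theta)$. As $y>\frac12$, it follows that $f(w_t)=\pm w_t+O(m\theta)$ for some sign.

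By (3), we have $f(s_t)=f(w_t)-f(s_{t-1})+O(\theta)$, so $f(s_m)$ is within $O(m^2\theta)$ of $D_Ae_d$. Finally, $H''$ ensures that $f(b)-f(a)=f(s_m)+O(\lambda\theta)$. As $D_A=-D_A$, the number $\nm{f(a)-f(b)}$ is within $O(m^2\theta)$ of $D_A$. Since $\theta=2^{-c2^{4m-1}}$, this error is less than $\frac12\cdot2^{-2^{3m}}$ for large $m$. Property (c) now follows from Lemma~\ref{lem:sep}.
\end{proof}

\subsection{Distance-expressivity of unit-distance graphs}

Given $r$ and $m$, apply Lemma~\ref{lem:machine} with $\lambda=\rho_0+r+1$, which is possible if $m\ge\alpha r$ for a large constant $\alpha$. Every embedding of the unit-distance graph of $H$ is a $0$-copy of $H$. So the triples $(H,a,b)$ are gauges with disjoint ranges, and conditions (i) and (ii) hold with $S_0=H''$ and $\rho=\rho_0$. Unit-distance graphs are therefore distance-expressing, and Theorem~\ref{thm:dex} and Corollary~\ref{cor:ub} give the following.

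\begin{theorem}\label{thm:dist}
For every $d\ge2$, the local complexity of unit-distance graphs in $\R^d$ is $\Theta(n\log n)$. More generally, there is $\beta>0$ such that their $r$-local complexity is $\Theta(\frac{n\log n}r)$ for all $1\le r\le\beta n$.
\end{theorem}

\section{Unit-disk graphs}\label{sec:disk}

In this section $G(P)$ is the unit-ball graph of $P\subset\R^d$, and embeddings are unit-ball embeddings. Unit-disk graphs are the case $d=2$.

\subsection{Discussion}

Given a linked set $H$, we want to add few points to it so that every embedding of the resulting graph restricts to an $\eps$-copy of $H$. A unit pair $p,q$ is an edge, so it can never be stretched. To prevent it from shrinking, we add a point $p'$ next to $p$ that is not adjacent to $q$. This works provided that the images of $p$ and $p'$ are forced to be very close, so the real task is to force small clusters of points to remain small.

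The points that we add create many edges that we do not control. This is harmless: our graphs are defined by point sets, so they always belong to the class, and an embedding of $G(P)$ restricts to an embedding of $G(Q)$ for every $Q\subseteq P$.

\subsection{Frames}

We start with rigidity up to a constant error.

\begin{lemma}\label{lem:frame}
For every $\eta\in(0,1)$, there is a finite set $F\subset\R^d$ such that for every finite set $P\supseteq F$ and every embedding $f$ of $G(P)$, some isometry $g$ satisfies $\nm{g(f(p))-p}\le\eta$ for all $p\in P\cap B(0,3)$.
\end{lemma}

\begin{proof}
Let $\sigma=\eta/3$, and let $N\subset\Q^d$ be a finite set containing 0 such that every point of $B(0,5)$ is within $\sigma$ of $N$. By Lemma~\ref{lem:rigid}, there are a linked set $\hat N\supseteq N$ and $\gamma>0$ such that every $\gamma$-copy of $\hat N$ is within $\sigma$ of an isometry on $N$. Cover a ball of radius $|\hat N|$ by some number $k$ of sets of diameter at most $\gamma$. Choose a finite set $T\subset B(0,\frac12)$ with more than $k^{|\hat N|}$ points, and let $F=\hat N+T$.

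Let $f$ be an embedding of $G(P)$ with $P\supseteq F$. The set $T$ is a clique, and each $\hat N+t$ is linked and contains $t$. So $f(F)$ lies in a ball of radius $|\hat N|$. By the pigeonhole principle, there are distinct $t,t'\in T$ such that
\[
\nm{f(x+t)-f(x+t')}\le\gamma\qquad\text{for all }x\in\hat N.
\]
For a unit pair $x,y\in\hat N$, we have
\[
\nm{(x+t)-(y+t')}^2+\nm{(x+t')-(y+t)}^2=2+2\nm{t-t'}^2>2.
\]
So one of these two pairs is a non-edge, and its images are at distance more than 1. In both cases, $1-\gamma\le\nm{f(x+t)-f(y+t)}\le1$. Hence $x\mapsto f(x+t)$ is a $\gamma$-copy of $\hat N$. After composing $f$ with an isometry, we can assume that it moves each point of $N+t$ by at most $\sigma$.

Let $p\in P\cap B(0,3)$, and write $f(p)=p+sv$ with $s\ge0$ and $\nm v=1$. Choose $z\in N+t$ within $\sigma$ of $p-(1-\sigma)v$. Then $\nm{p-z}\le1$, and $f(z)$ is within $2\sigma$ of $p-(1-\sigma)v$. Therefore $1\ge\nm{f(p)-f(z)}\ge s+1-3\sigma$, that is, $s\le\eta$.
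\end{proof}

We also need the fact that thin spherical shells crossing transversally have a small intersection.

\begin{lemma}\label{lem:shell}
There are constants $\eta_0>0$ and $K\ge1$ with the following property. Let $q\in\R^d$, and let $u_1,\dots,u_d$ be unit vectors with $|\det(u_1,\dots,u_d)|\ge1/\sqrt d$. Let $X,X'\in B(q,\eta_0)$ and $Z_i\in B(q+u_i,\eta_0)$ for $i\in[d]$. If $\nm{X-Z_i}$ and $\nm{X'-Z_i}$ differ by at most $\delta$ for every $i$, then $\nm{X-X'}\le K\delta$.
\end{lemma}

\begin{proof}
Assume that $\eta_0\le\frac12$, and let $u_i'=Z_i-\frac12(X+X')$. Then
\[
2\,|\langle X-X',u_i'\rangle|=\big|\nm{X-Z_i}^2-\nm{X'-Z_i}^2\big|\le4\delta.
\]
We have $\nm{u_i'-u_i}\le2\eta_0$. So for $\eta_0$ small enough, the matrix with rows $u_i'$ has bounded entries and determinant at least $1/(2\sqrt d)$ in absolute value. Its inverse thus has bounded norm.
\end{proof}

For the rest of the section, we fix $\eta=\min\{\frac{\eta_0}2,\frac1{16K^6}\}$ and the corresponding set $F$ from Lemma~\ref{lem:frame}. Both depend only on $d$.

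\subsection{Sharp points}

Fix a linked set $H$ with at least two points. We grow a finite set $Q$, starting with $Q=H\cup(H+F)$. An \emph{extension} of $Q$ is an embedding $f$ of $G(P)$, where $P\supseteq Q$ is any finite set. For each $h\in H$, Lemma~\ref{lem:frame} allows us to compose an extension with an isometry so that it moves every point of $P\cap B(h,3)$ by at most $\eta$. We call this \emph{normalizing at $h$}.

We use the following two properties of a point $q\in\R^d$, relative to the current set~$Q$.
\begin{itemize}
\item The point $q$ is \emph{$\delta$-sharp} if it has a neighborhood $U\subseteq B(q,\eta)$ such that for every extension $f\colon P\to\R^d$, the set $f(P\cap U)$ has diameter at most $\delta$.
\item If $\nm{p-q}=1$, then $q$ is \emph{$\delta$-tied to $p$} if there are a point $z\in Q\cap B(p,\eta)$ and a neighborhood $U\subseteq B(q,\eta)$ of $q$ such that for every extension $f\colon P\to\R^d$ and every $x\in P\cap U$, we have $1-\delta\le\nm{f(x)-f(z)}\le1$.
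\end{itemize}
Both properties persist when points are added to $Q$. We stress that $U$ can be arbitrarily small, regardless of $\delta$. By normalizing at $h$, we see that each $h\in H$ is initially $4\eta$-sharp.

\begin{observation}\label{obs:needle}
Let $\nm{p-q}=1$ and $0<\tau\le\eta$. Assume that $Q$ contains the two points $p^\pm=p\pm\tau(q-p)$, and that $\nm{f(p^+)-f(p^-)}\le\delta$ for every extension $f$. Then $q$ is $\delta$-tied to $p$.
\end{observation}

\begin{proof}
Every point close enough to $q$ is adjacent to $p^+$ and not to $p^-$, so we can take $z=p^+$.
\end{proof}

A tie only confines the images of the points near $q$ to a thin shell. To keep two such points from sliding apart in this shell, we control the direction of their difference.

\begin{lemma}\label{lem:turn}
Let $h\in H$ and $q\in B(h,1)$, and assume that $q$ is $\delta$-tied to $p$. Let $v$ be a unit vector with $|\langle v,q-p\rangle|\ge1/\sqrt d$. Then we can add at most $2d$ points of $B(h,3)$ to $Q$ so that $q+v$ becomes $K\delta$-tied to $q$.
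\end{lemma}

\begin{proof}
Let $z$ and $U$ witness the tie, and complete $v$ into an orthonormal basis $v,v_2,\dots,v_d$. Choose $\tau>0$ such that the points $q^\pm=q\pm\tau v$ lie in $U$. We add $q^\pm$, and the points $q^\pm+v_i$ for $2\le i\le d$.

Let $f$ be an extension, normalized at $h$, and set $X=f(q^+)$ and $X'=f(q^-)$. The point $q^++v_i$ is adjacent to $q^+$ but not to $q^-$, so its image is closer to $X$ than to $X'$. Similarly, the image of $q^-+v_i$ is closer to $X'$ than to $X$. Hence some point $Z_i$ on the segment between these two images is equidistant from $X$ and $X'$. This segment lies in $B(q+v_i,2\eta)$.

Let $Z_1=f(z)\in B(p,2\eta)$. By the tie, the distances from $Z_1$ to $X$ and $X'$ differ by at most $\delta$. Moreover, $X,X'\in B(q,2\eta)$ and
\[
|\det(p-q,v_2,\dots,v_d)|=|\langle v,q-p\rangle|\ge1/\sqrt d.
\]
By Lemma~\ref{lem:shell}, $\nm{X-X'}\le K\delta$. We conclude with Observation~\ref{obs:needle}.
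\end{proof}

\begin{lemma}\label{lem:sharp}
If $q\in H$ is $\delta$-tied to some point $p$, then we can add $O(1)$ points of $B(q,3)$ to $Q$ so that $q$ becomes $K^3\delta$-sharp.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $v_1,\dots,v_d$ such that $\langle v_i,q-p\rangle=1/\sqrt d$ for all $i$. For each $i$, we apply Lemma~\ref{lem:turn} twice, with $h=q$. The first application, in direction $v_i$, makes $q+v_i$ $K\delta$-tied to $q$. The second, from $q+v_i$ in direction $-v_i$, makes $q$ $K^2\delta$-tied to $q+v_i$. Let $z_i$ and $U_i$ witness the latter tie, and let $U=\bigcap_iU_i$.

Consider an extension $f\colon P\to\R^d$, normalized at $q$, and $x,x'\in P\cap U$. Lemma~\ref{lem:shell}, applied with $X=f(x)$, $X'=f(x')$, $u_i=v_i$ and $Z_i=f(z_i)$, gives $\nm{f(x)-f(x')}\le K^3\delta$.
\end{proof}

\begin{corollary}\label{cor:move}
If $p,q\in H$ form a unit pair and $p$ is $\delta$-sharp, then we can add $O(1)$ points of $B(q,3)$ to $Q$ so that $q$ becomes $K^3\delta$-sharp.
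\end{corollary}

\begin{proof}
Add the points $p\pm\tau(q-p)$, with $\tau>0$ small enough that they lie in the neighborhood witnessing that $p$ is sharp. Then apply Observation~\ref{obs:needle} and Lemma~\ref{lem:sharp}.
\end{proof}

\subsection{Squaring the error}

So far, each step loses a constant factor. The gain comes from the following lemma. It exploits the fact that two almost identical spheres are extremely close to each other near their intersection.

\begin{lemma}\label{lem:square}
Let $p,q\in H$ be a unit pair, where $p$ is $\delta$-sharp and $q$ is $\delta'$-sharp. Then we can add three points of $B(q,3)$ to $Q$ so that $q$ becomes $2\delta\delta'$-tied to $p$.
\end{lemma}

\begin{proof}
Let $U_p$ and $U_q$ witness that $p$ and $q$ are sharp. Let $u=q-p$, and let $v$ be a unit vector orthogonal to $u$. We add
\[
z=p+\tfrac{\tau^2}2u,\qquad z'=p+\tau v,\qquad y=q+\tau v,
\]
where $\tau>0$ is so small that $z,z'\in U_p$ and $y\in U_q$. We have $\nm{y-z'}=1$ and $\nm{y-z}^2=1+\tau^4/4$, so $y$ is adjacent to $z'$ and not to $z$. On the other hand, $\nm{q-z}<1<\nm{q-z'}$. So $q$ has a neighborhood $U\subseteq U_q$ whose points are all adjacent to $z$ and not to $z'$.

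Let $f\colon P\to\R^d$ be an extension and let $x\in P\cap U$. The function
\[
\psi(Z)=\nm{Z-f(z')}^2-\nm{Z-f(z)}^2
\]
is affine, and its gradient has norm $2\nm{f(z)-f(z')}\le2\delta$. We have $\psi(f(y))<0$, $\nm{f(x)-f(z')}>1$ and $\nm{f(x)-f(y)}\le\delta'$. Therefore
\[
1-\nm{f(x)-f(z)}^2<\psi(f(x))<\psi(f(x))-\psi(f(y))\le2\delta\delta'.
\]
As $\nm{f(x)-f(z)}\le1$, it follows that $\nm{f(x)-f(z)}\ge\nm{f(x)-f(z)}^2\ge1-2\delta\delta'$.
\end{proof}

\subsection{Simulating unit-distance graphs}

We can now prove our rigidity theorem.

\begin{theorem}\label{thm:sim}
There is a constant $C$ with the following property. Let $H\subset\R^d$ be a linked set with at least two points, let $h_0\in H$, and let $0<\eps\le\frac14$. Then there are sets $P_h$, for $h\in H$, with $h\in P_h\subseteq B(h,C)$, such that:
\begin{enumerate}[(a)]
\item $|P_h|\le C$ for $h\ne h_0$, and $|P_{h_0}|\le C(\log|H|+\log\log\frac1\eps)$;
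\item for $P=\bigcup_hP_h$, the graph $G(P)$ is connected, and each of its embeddings restricts to an $\eps$-copy of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We grow $Q$ as above, and assign each point to one of the sets $P_h$. Initially $P_h=\{h\}\cup(h+F)$.

Choose $h_1\in H$ at distance 1 from $h_0$, and assume that $h_0$ is $\delta$-sharp. A \emph{round} consists of three steps. By Corollary~\ref{cor:move}, we make $h_1$ $K^3\delta$-sharp. By Lemma~\ref{lem:square}, we make $h_0$ $2K^3\delta^2$-tied to $h_1$. By Lemma~\ref{lem:sharp}, we make $h_0$ $2K^6\delta^2$-sharp. A round adds $O(1)$ points of $B(h_0,4)$, which we put in $P_{h_0}$, and it squares the quantity $2K^6\delta$. This quantity is initially $8K^6\eta\le\frac12$. So after $k$ rounds, $h_0$ is $2^{-2^k}$-sharp. We choose $k=O(\log|H|+\log\log\frac1\eps)$ such that $K^{3|H|}\cdot2^{-2^k}\le\eps$.

Next, we apply Corollary~\ref{cor:move} along the edges of a spanning tree of the unit-distance graph of $H$, moving away from $h_0$. The $O(1)$ points added when we reach $h$ are put in $P_h$. At the end, every $h\in H$ is $\eps$-sharp, as witnessed by some neighborhood $U_h$. We add to $P_h$ two points $h\pm\tau e_1$ of $U_h$, with $\tau>0$.

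Let $h,h'\in H$ be a unit pair and let $f$ be an extension. The squared distances from $h'$ to the two points $h\pm\tau e_1$ sum to $2+2\tau^2$, so one of these points is not adjacent to $h'$. Its image is within $\eps$ of $f(h)$. Hence $1-\eps\le\nm{f(h)-f(h')}\le1$.

Finally, we join each point of $P_h$ to $h$ by adding $O(1)$ points on the segment between them, with gaps of at most 1. This multiplies the sizes by a constant and makes $G(P)$ connected.
\end{proof}

As a first application, we determine the cost of forcing a distance.

\begin{corollary}\label{cor:force}
Let $k\ge1$ be an integer and let $0<\eps\le\frac14$. The minimum number of vertices of a unit-disk graph having two vertices whose distance lies in $[k-\eps,k]$ in every embedding is $\Theta(k+\log\log\frac1\eps)$.
\end{corollary}

\begin{proof}
Let $H$ be the union of bars on $(j-1)e_1,(j+1)e_1$ for $0\le j\le k$. By \eqref{eq:bar}, in an $\eps'$-copy $f$ of $H$, consecutive vectors $f((j+1)e_1)-f(je_1)$ differ by $O(\eps'^c)$, and they have norm at least $1-\eps'$. Hence $\nm{f(ke_1)-f(0)}\ge k-O(k^2\eps'^c)$. This is at least $k-\eps$ for some $\eps'=(\eps/k)^{O(1)}$. Apply Theorem~\ref{thm:sim} with this value. The resulting graph has $O(k+\log\log\frac1\eps)$ vertices, and the path $0,e_1,\dots,ke_1$ shows that the distance is also at most $k$.

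Conversely, consider such a graph with $n$ vertices. The two vertices lie in the same component, so $n\ge k$. McDiarmid and M\"uller~\cite{MM13} proved that every $n$-vertex unit-disk graph is the intersection graph of open disks with integer centers and a common integer radius $\varrho\le2^{2^{O(n)}}$. Dividing the centers by any $\nu>0$ with $4\varrho^2-1\le\nu^2<4\varrho^2$ gives an embedding. As $\nu$ varies, the distance between the two vertices, which is at least $\frac34$, varies by $\Omega(\varrho^{-2})$. So $\eps\ge2^{-2^{O(n)}}$.
\end{proof}

\subsection{Distance-expressivity of unit-disk graphs}

It remains to run the machines of Section~\ref{sec:dist} inside unit-ball graphs.

\begin{theorem}\label{thm:diskdex}
For every $d\ge2$, the class of unit-ball graphs in $\R^d$ is distance-expressing.
\end{theorem}

\begin{proof}
Let $\rho_0$ and $C$ be the constants of Lemma~\ref{lem:machine} and Theorem~\ref{thm:sim}, and set $\rho=\rho_0+C$. Given $r\ge1$ and $m\ge\alpha r$, where $\alpha$ is a large constant, apply Lemma~\ref{lem:machine} with $\lambda=\rho+r+1\le m$. For each of the resulting triples $(H,a,b)$, let $P$ be given by Theorem~\ref{thm:sim} with $h_0=0$ and $\eps=\eps_m$.

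Every embedding of $G(P)$ restricts to an $\eps_m$-copy of $H$, so the gauges $(P,a,b)$ have pairwise disjoint ranges. As $|H|=O(m)$ and $\log\log(1/\eps_m)=4m$, we have $|P|=O(m)$. Let $S_0$ be the union of the sets $P_h$ with $h\in H''\setminus\{0\}$. It contains $a$ and $b$, and it has $O(\lambda)=O(r)$ points. This gives (i) for $\alpha$ large enough. Every other point of $P$ lies in a set $P_h$ with $h\in H'$, and thus in $B(0,\rho)$. Since $\rho<\lambda-r\le\frac12\nm{a+b}-r$, condition (ii) holds as well.
\end{proof}

Together with Theorem~\ref{thm:dex} and Corollary~\ref{cor:ub}, this proves our main result.

\begin{theorem}\label{thm:main}
The local complexity of unit-disk graphs is $\Theta(n\log n)$. More generally, for every $d\ge2$ there is $\beta>0$ such that the $r$-local complexity of unit-ball graphs in $\R^d$ is $\Theta(\frac{n\log n}r)$ for all $1\le r\le\beta n$.
\end{theorem}

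\section{Open problems}\label{sec:ccl}

Our constructions rely on dense clusters, so they say nothing about triangle-free unit-disk graphs. This class has local complexity $O(n)$~\cite{DELMR}. Is this tight?

Disk graphs and segment graphs also have local complexity $O(n\log n)$, by counting, and they can also encode arithmetic with doubly exponential precision~\cite{MM13}. A polynomial lower bound for segment graphs was conjectured in~\cite{DELMR}. Can one prove a bound of $\Omega(n\log n)$ for these two classes, perhaps by sending a cross-ratio across the separator instead of a distance?

Unit-disk graphs form a natural hereditary class with superlinear local complexity. If artificial classes are allowed, a variant of the argument of~\cite{GS} for symmetric graphs gives much more.

\begin{proposition}\label{pro:mono}
Some monotone class has local complexity $\Theta(n^2)$.
\end{proposition}

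\begin{proof}
Let $\mathcal J_k$ contain one graph from each isomorphism class of connected bipartite graphs with $k$ vertices and exactly $\lfloor k^2/8\rfloor$ edges, each with a fixed root. We have $|\mathcal J_k|=2^{\Omega(k^2)}$. For $J,J'\in\mathcal J_k$, let $G(J,J')$ consist of disjoint copies of $J$, $J'$ and a cycle $c_0\cdots c_{2k}$, with an edge from the root of $J$ to $c_0$ and an edge from the root of $J'$ to $c_k$. Let $\cC$ be the class of all subgraphs of the graphs $G(J,J)$.

Suppose that $G(J,J')$ is a subgraph of $G(J'',J'')$. Each of these graphs has a unique odd cycle, so $J''\in\mathcal J_k$. The two graphs then have the same numbers of vertices and edges, so they are isomorphic. Deleting the odd cycle shows that $J=J''=J'$. Hence $G(J,J')\in\cC$ if and only if $J=J'$.

For large $k$, fix the identifiers on the cycle and use two fixed ranges of identifiers for the two copies. Fix two edges of the cycle that separate $c_0$ from $c_k$ and are incident to neither. If $G(J,J)$ and $G(J',J')$ received the same certificates on the four ends of these edges for some $J\ne J'$, then pasting the two proofs would make all vertices of $G(J,J')$ accept. So some certificate has $\Omega(k^2)$ bits, while the graphs have $4k+1$ vertices. The upper bound holds for every class.
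\end{proof}

It would be interesting to know whether a natural geometric class has local complexity $\Omega(n^c)$ for some $c>1$. String graphs are numerous enough to be a candidate.

\end{document}
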